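# The exact hardness threshold for short Presburger arithmetic and alternating integer programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Pak proved that short Presburger sentences with $4m+1$ variables and $10m$ inequalities are complete for level $m$ of the polynomial hierarchy. We show that four inequalities suffice for every level. We also show that $m+3$ variables suffice, with seven inequalities, and that fewer variables do not unless the hierarchy collapses. For sentences $\exists z\in\mathbb Z^d\ \forall y\in\mathbb Z^p\ \exists x\in\mathbb Z^q$ with $s$ inequalities we prove a complete dichotomy. The problem is NP-complete if $p,q\ge2$ and $s\ge4$, or if $q\ge3$ and $s\ge5$. In every other case it can be decided, and its solutions counted, in polynomial time. The same dichotomy holds for Kannan's problem, in which the formula is a system of inequalities. If the length of the system is unbounded, Kannan's problem is NP-complete already in three variables.

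## 1. Introduction

### 1.1. The problems

Fix $k\ge3$, positive block sizes $\mathbf n=(n_1,\dots,n_k)$, and $s\ge1$. Let $Q_1,\dots,Q_k$ be alternating quantifiers with $Q_k=\exists$. All coefficients are integers written in binary.

The problem $\mathrm{PA}(\mathbf n,s)$ asks for the truth of a *short Presburger sentence*
$$Q_1x_1\in\mathbb Z^{n_1}\ \cdots\ Q_kx_k\in\mathbb Z^{n_k}:\ \Phi(x_1,\dots,x_k),$$
where $\Phi$ is a Boolean function of at most $s$ linear inequalities. Sentences whose last quantifier is $\forall$ are the negations of these.

The problem $\mathrm{IP}(\mathbf n,s)$ asks for the truth of
$$Q_1x_1\in R_1\cap\mathbb Z^{n_1}\ \cdots\ \forall x_{k-1}\in R_{k-1}\cap\mathbb Z^{n_{k-1}}\ \ \exists x_k\in\mathbb Z^{n_k}:\ A_1x_1+\dots+A_kx_k\le b.$$
Here the system has at most $s$ rows, and the rational polyhedra $R_i$ are part of the input. We write $s=\infty$ if the number of rows is unrestricted. The case $k=3$ is Kannan's problem [K2].

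Let $\mathsf C_m$ denote $\Sigma^{\mathsf P}_m$ if $Q_1=\exists$, and $\Pi^{\mathsf P}_m$ if $Q_1=\forall$. In particular $\mathsf C_0=\mathsf P$.

### 1.2. Previous results

With at most two quantifier blocks both problems are in $\mathsf P$, by work of Lenstra [L], Kannan [K1], Barvinok–Woods [BW] and Woods [Wo].

In [NP1], Nguyen and Pak proved that all short sentences can be decided, and their solutions counted, in polynomial time, *assuming* Kannan's partition theorem. In [NP2] they disproved that assumption and showed that $k$ blocks can reach level $k-2$. To my knowledge, the best hardness results so far are those of [NP2] and [NP3]. The table compares them with ours, listing (variables, inequalities).

| Problem | Previous | This paper |
|---|---|---|
| Short sentences, NP-complete | $(5,10)$ [NP2] | $(5,4)$ or $(4,7)$ |
| Short sentences, complete for level $m$ | $(4m+1,\,10m)$ [NP2] | $(m+4,\,4)$ or $(m+3,\,7)$ |
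| Kannan's problem, bounded system | $(9,24)$ or $(6,8400)$ [NP2] | $(5,4)$ |
| Kannan's problem, unbounded system | 6 variables [NP3] | 3 variables |

As in [NP2], the ranges $R_i$ in our hard instances of IP are intervals and at most one triangle. Their facets are not counted.

### 1.3. New results

Write $p=n_{k-1}$ and $q=n_k$, and consider the condition
$$(p\ge2,\ q\ge2,\ s\ge4)\qquad\text{or}\qquad(q\ge3,\ s\ge5).\tag{H}$$

**Theorem 1.** *Fix $k\ge3$, $\mathbf n$ and $s<\infty$.*

*(a) If (H) holds, then $\mathrm{PA}(\mathbf n,s)$ and $\mathrm{IP}(\mathbf n,s)$ are $\mathsf C_{k-2}$-complete.*

*(b) If (H) fails, then both problems are in $\mathsf C_{k-3}$. In particular, for $k=3$ they are in $\mathsf P$.*

*(c) If (H) fails, $k\ge4$ and $s\ge7$, then $\mathrm{PA}(\mathbf n,s)$ is $\mathsf C_{k-3}$-complete.*

This settles the three-block problems for all parameters. It also determines the complexity of short Presburger arithmetic for every quantifier prefix once $s\ge7$.

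For example, prenex short sentences in three variables are in $\mathsf P$, while those with prefix $\exists\forall\exists\forall$ in four variables are NP-complete. Unless the hierarchy collapses, level $m$ requires exactly $m+3$ variables. Unless $\mathsf P=\mathsf{NP}$, both numbers in $(5,4)$ are optimal for three blocks.

**Theorem 2.** *For every $k\ge3$ and every $\mathbf n$, the problem $\mathrm{IP}(\mathbf n,\infty)$ is $\mathsf C_{k-2}$-complete. In particular, given integer intervals $I,J$ and a rational polyhedron $K\subseteq\mathbb R^3$, it is NP-complete to decide*
$$\exists z\in I\ \ \forall y\in J\ \ \exists x\in\mathbb Z:\ (x,y,z)\in K.$$

**Theorem 3.** *Fix $d,p,q,s$. Given a rational polytope $R$, a rational polyhedron $Y$, and a Boolean function $\Phi$ of at most $s$ inequalities, let*
$$S=\{z\in R\cap\mathbb Z^d:\ \forall y\in Y\cap\mathbb Z^p\ \ \exists x\in\mathbb Z^q\ \ \Phi(z,y,x)\}.$$
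*If (H) fails, then $|S|$ and a short rational generating function of $S$ can be computed in polynomial time.*

*If (H) holds, computing $|S|$ is $\#\mathsf P$-complete. This remains true if we require $Y=\mathbb R^p$, and also if we instead require $\Phi$ to be a conjunction. For conjunctions of unbounded length it is $\#\mathsf P$-complete for all $d,p,q\ge1$.*

Thus, for three blocks, the conclusions of Theorems A and B of [NP1] hold unconditionally when (H) fails, with counting taken over a given polytope. They fail when (H) holds, unless $\mathsf P=\mathsf{NP}$.

### 1.4. Methods and credit

The lower bounds start from simultaneous incongruences, following Stockmeyer and Meyer [SM]. From [NP2] we take two ideas: choosing partial quotients modulo a large number, and testing parallelograms whose sides are parallel to the cone of a continued fraction.

In [NP2], an empty parallelogram recognizes a lattice point on the boundary curve of the continued fraction, and further inequalities test a congruence. Here the parallelogram is dilated and translated so that its emptiness is itself the congruence test.

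The algorithm slices along flat directions, as in [L, K2, ES]. The additional observation is that when $y$ is a single variable, two directions serve all values of $y$ at once.

### 1.5. Cited tools

**(T1) Small witnesses** [RL, G]. For each fixed number of variables there is a polynomial $\pi$ with the following property. A true prenex Presburger sentence $\exists x\,\psi(x)$ of length $\ell$ has a witness whose coordinates have at most $\pi(\ell)$ bits. Applying this to each block in turn, we may restrict quantifiers to computable boxes of polynomial bit size.

**(T2) Flatness** (see [K2, ES]). For a nonempty polytope $K$ and a nonzero integer vector $e$, put
$$\operatorname{wd}_e(K)=\max_{x,x'\in K}e\cdot(x-x').$$
A primitive $e$ minimizing this is a *width direction*, and the minimum is the *lattice width*. In fixed dimension, a width direction of a rational polytope is computable in polynomial time. There is an integer $\omega\ge1$ such that every nonempty polytope in $\mathbb R^\rho$, $\rho\le3$, without integer points has lattice width at most $\omega$.

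**(T3) Generating functions** [BW, Theorems 1.7, 2.6, 3.6 and Corollary 3.7]. Let $S\subset\mathbb Z^d$ be a finite set depending on the input, with $d$ fixed. Call $S$ *effective* if we can compute $\sum_{z\in S}\mathbf t^z$ in polynomial time as a sum of terms $\alpha\,\mathbf t^a/\prod_j(1-\mathbf t^{b_j})$, with boundedly many factors in each denominator. Then $|S|$ is computable in polynomial time. The following sets are effective:

- a coordinate projection of the integer points of a rational polytope in fixed dimension, with any number of facets;
- a set obtained from boundedly many effective sets by unions, intersections and differences;
- a disjoint union of polynomially many uniformly effective sets;
- the image of an effective set under a coordinate projection that is injective on it.

**(T4) Complete problems** [St, Wr, V]. Deciding quantified 3-CNF formulas with $m$ alternating blocks, the last existential, is $\Sigma_m^{\mathsf P}$-complete for odd $m$ and $\Pi_m^{\mathsf P}$-complete for even $m$. Counting the satisfying assignments of a 3-CNF formula is $\#\mathsf P$-complete.

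## 2. Encoding incongruences in a continued fraction

Write $\|\alpha\|$ for the distance from $\alpha$ to $\mathbb Z$. Note that $\|\alpha\|=\frac12-\|\alpha+\frac12\|$.

The input to this section is an odd integer $M\ge3$ and integer pairs $(r_j,\mu_j)$ for $1\le j\le\ell$, where each $\mu_j$ is a positive divisor of $M$. Call $z\in\mathbb Z$ **good** if $z\not\equiv r_j\pmod{\mu_j}$ for all $j$, and **bad** otherwise.

### 2.1. The construction

Put
$$N=5M,\qquad H=MN,\qquad c=H-4M,\qquad \xi=\xi(z)=\frac zM+\frac1H.$$
Then $H$ is odd and $H\xi\in\mathbb Z$.

The fractions $a/H$, with $a$ in a fixed class modulo $M$, are spaced $1/N$ apart. So we can choose integers $a_j$ with
$$a_j\equiv M/\mu_j\pmod M,\qquad \Bigl|\frac{a_j}H-\frac12+\frac{r_j}{\mu_j}\Bigr|\le\frac1N.$$
Modulo 1, the number $a_j\xi+\frac12$ is then within $1/N$ of $(z-r_j)/\mu_j$. Since $1/\mu_j\ge5/N$,
$$\|a_j\xi+\tfrac12\|\ \begin{cases}\le 1/N&\text{if }z\equiv r_j\pmod{\mu_j},\\ \ge 4/N&\text{otherwise.}\end{cases}\tag{1}$$

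Let $L=2\ell+2$. Define $P_i=(g_i,u_i)\in\mathbb Z^2$ by
$$P_0=(1,0),\qquad P_1=(0,1),\qquad P_{i+1}=b_iP_i-P_{i-1}\quad(1\le i<L).$$
The coefficients are $b_1=2$ and, for $1\le j\le\ell$:

- $b_{2j}\in\{2,4,\dots,2H\}$, chosen so that $u_{2j+1}\equiv a_j\pmod H$;
- $b_{2j+1}=4H$.

The choice of $b_{2j}$ is possible. Indeed, $u_2=2$ and $u_{2j+2}\equiv-u_{2j}\pmod H$, so every $u_{2j}$ with $j\ge1$ is a unit modulo $H$. Also $\{2,4,\dots,2H\}$ is a complete residue system modulo $H$.

All these numbers have $O(L\log H)$ bits, apart from the inputs $r_j$ and the $a_j$, and everything is computable in polynomial time.

Call the indices $3,5,\dots,2\ell+1$ **active**. Since $H\xi\in\mathbb Z$, formula (1) gives
$$\begin{aligned}z\text{ good}&\ \Longrightarrow\ \|u_i\xi+\tfrac12\|\ge4/N\ \text{ for all active }i,\\ z\text{ bad}&\ \Longrightarrow\ \|u_i\xi+\tfrac12\|\le1/N\ \text{ for some active }i.\end{aligned}\tag{2}$$

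Define linear forms $u(X)=X_2$ and $v(X)=\det(X,P_L)$ on $\mathbb R^2$, and put $v_i=v(P_i)$. Thus $v(X)=v_0X_1+v_1X_2$ and $v_0=u_L$.

The recurrence gives $\det(P_i,P_{i+1})=1$. Since all $b_i\ge2$, forward and backward induction give
$$0=u_0<u_1=1<u_2<\dots<u_L,\qquad v_0>v_1>\dots>v_{L-1}=1>v_L=0.$$
Since all $b_i$ are even, $P_i$ is congruent modulo 2 to $(1,0)$ for even $i$ and to $(0,1)$ for odd $i$.

For $1\le i<L$, put $\kappa_i=u_iv_i/v_0$. Direct expansion gives
$$\det(P_i,X)=\kappa_i\Bigl(\frac{u(X)}{u_i}-\frac{v(X)}{v_i}\Bigr).\tag{3}$$
Taking $X=P_{i+1}$ yields $1/\kappa_i=b_i-u_{i-1}/u_i-v_{i+1}/v_i$. Hence
$$b_i-2<1/\kappa_i\le b_i.\tag{4}$$

### 2.2. Two lemmas

For $x=(x_1,x_2)\in\mathbb Z^2$, write
$$U=x_2,\qquad V=v(x)-v_0\xi.$$
These are the values of $u$ and $v$ at $x-(\xi,0)$. They are affine functions of $(x,z)$, and $V\in\frac1H\mathbb Z$.

**Lemma 4.**

*(a) If $z$ is good, then for every $1\le i<L$ some $x\in\mathbb Z^2$ satisfies $|U|<cu_i$ and $|V|<cv_i$.*

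*(b) If $z$ is bad, then for some active $i$ no $x\in\mathbb Z^2$ satisfies $|U|\le cu_i$ and $|V|\le cv_i$.*

*Proof.* Put $\alpha=U/u_i$ and $\beta=V/v_i$. By (3),
$$\kappa_i(\alpha-\beta)=\det(P_i,x)+u_i\xi.\tag{5}$$
As $x$ varies, $\det(P_i,x)$ takes every integer value.

(a) We first claim that $\|u_i\xi\|<(2c-1)/b_i$. If $i$ is not active, then $b_i\le2H$. Also $2c-1>H$, because $5M^2>8M+1$. So the right side exceeds $\frac12$. If $i$ is active, (2) gives
$$\|u_i\xi\|\le\frac12-\frac4N<\frac12-\frac2N-\frac1{4H}=\frac{2c-1}{b_i}.$$

By the claim, (4) and (5), some $x$ has $|\alpha-\beta|<2c-1$. Adding $P_i$ to $x$ increases both $\alpha$ and $\beta$ by 1. So we can also arrange $|\alpha+\beta|\le1$. Then $|\alpha|<c$ and $|\beta|<c$.

(b) By (2), some active $i$ has $\|u_i\xi\|\ge\frac12-\frac1N$. If $|\alpha|,|\beta|\le c$, then (4) and (5) give
$$\|u_i\xi\|\le2c\kappa_i<\frac{2H-8M}{4H-2}<\frac12-\frac1N,$$
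a contradiction. The last step uses $(4H-2)(\frac12-\frac1N)=2H-4M-1+\frac2N$. ∎

**Lemma 5.** *If $P\in\mathbb Z^2$ and $P\equiv(0,1)\pmod2$, then $u(P)$ and $v(P)$ are odd. Moreover, $|u(P)|\ge u_i$ and $|v(P)|\ge v_i$ for some $1\le i<L$.*

*Proof.* The first claim holds because $P_L\equiv(1,0)\pmod2$. Replacing $P$ by $-P$ if necessary, assume $u(P)\ge1$. If $u(P)\ge u_{L-1}$, take $i=L-1$.

Otherwise choose $i$ with $u_i\le u(P)<u_{i+1}$. Write $P=\alpha P_i+\beta P_{i+1}$ with $\alpha,\beta\in\mathbb Z$. Reducing modulo 2 shows that $\alpha+\beta$ is odd.

- If $\beta\le0$, then $\alpha u_i\ge u_i+|\beta|u_{i+1}$, so $\alpha\ge|\beta|+1$.
- If $\beta\ge1$, then $-\alpha u_i>(\beta-1)u_{i+1}$, so $-\alpha\ge\beta$. By parity, $-\alpha\ge\beta+1$.

In both cases $|v(P)|\ge|\alpha|v_i-|\beta|v_{i+1}\ge v_i$. ∎

## 3. Lower bounds

We now define the set of good integers in several ways. Rational coefficients are cleared at the end.

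### 3.1. Four or five inequalities

Let $\alpha\lhd r$ abbreviate $(\alpha\le r)\leftrightarrow(-r\le\alpha)$. This formula uses two inequalities. It holds whenever $|\alpha|<|r|$, for either sign of $r$. For $r>0$ it is equivalent to $|\alpha|\le r$.

For $y\in\mathbb Z$, the numbers $v(2t,2y+1)$ with $t\in\mathbb Z$ form an odd residue class modulo $2v_0$. Let $r(y)$ be its unique member in $[0,2v_0]$. If $i$ is active and $2y+1=u_i$, then $r(y)=v_i$.

**Proposition 6.** *Each of the following formulas holds if and only if $z$ is good.*

*With $P=(2y_1,2y_2+1)$ and the triangle $T=\{y:u(P)\ge0,\ v(P)\ge0,\ u(P)+v(P)\le2v_0\}$:*
$$\forall y\in\mathbb Z^2\ \ \exists x\in\mathbb Z^2:\quad U\lhd cu(P)\ \wedge\ V\lhd cv(P),\tag{F1}$$
$$\forall y\in T\cap\mathbb Z^2\ \ \exists x\in\mathbb Z^2:\quad |U|\le cu(P)\ \wedge\ |V|\le cv(P).\tag{F2}$$

*With $P=(2t,2y+1)$:*
$$\forall y\in\mathbb Z\ \ \exists(t,x)\in\mathbb Z^3:\quad U\lhd cu(P)\ \wedge\ |V|\le cv(P)\ \wedge\ v(P)\le2v_0,\tag{F3}$$
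$$\forall y\in[0,v_0]\cap\mathbb Z\ \ \exists(t,x)\in\mathbb Z^3:\quad |U|\le cu(P)\ \wedge\ |V|\le cv(P)\ \wedge\ v(P)\le2v_0.\tag{F4}$$

*Formulas (F1) and (F2) have four inequalities. Formulas (F3) and (F4) have five.*

*Proof.* Let $z$ be good and let $y$ be given. In (F3) and (F4), choose $t$ so that $v(P)=r(y)$. Lemmas 5 and 4(a) give $x$ with $|U|<c|u(P)|$ and $|V|<c|v(P)|$. This $x$ satisfies the formula.

Let $z$ be bad, and take $i$ from Lemma 4(b). We have $P_i\equiv(0,1)\pmod2$ and $0<u_i,v_i<v_0$. In (F1) and (F2), choose $y$ with $P=P_i$. In (F3) and (F4), choose $y=(u_i-1)/2$. There the constraints force $0\le v(P)\le2v_0$, so $v(P)=v_i$. In every case, a solution $x$ would contradict Lemma 4(b). ∎

*Remark.* If only $\wedge$ and $\vee$ are allowed, and every occurrence of an inequality is counted, then six inequalities suffice with unrestricted quantifiers. Replace the body of (F1) by
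$$u(P)\le0\ \vee\ v(P)\le0\ \vee\ \bigl(|U|\le cu(P)\wedge|V|\le cv(P)\bigr).$$
The proof is the same.

### 3.2. One variable in each block

**Proposition 7.** *One can compute in polynomial time a formula*
$$\forall y\in\mathbb Z\ \ \exists w\in\mathbb Z\ \ \forall t\in\mathbb Z:\ \Psi(z,y,w,t)\tag{F5}$$
*with seven inequalities that holds if and only if $z$ is good.*

*Proof.* Put $\Lambda=2Hc^2v_0$ and $\delta=1/(2Hc)$. For $y\ge0$, consider three conditions on $w$:

1. $w/\Lambda\le r(y)+\delta$.
2. Some integer $t$ satisfies $|w-\Lambda t|\le c(2y+1)$.
3. Some integer $t$ satisfies $|v_0t+v_1w-v_0\xi|\le cw/\Lambda$.

Condition 1 is equivalent to
$$\forall t:\quad v(2t,2y+1)<0\ \vee\ w/\Lambda\le v(2t,2y+1)+\delta.$$
For any reals $\alpha,\beta$,
$$\exists t\in\mathbb Z\ (\alpha\le t\le\beta)\iff\forall t\in\mathbb Z\ (t\ge\alpha\ \vee\ t+1\le\beta).$$
So conditions 2 and 3 can also each be written with $\forall t$ and two inequalities. Merge the three universal quantifiers and add the disjunct $y<0$. This defines $\Psi$.

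Let $z$ be good and $y\ge0$. Lemma 5 gives $i$ with $u_i\le2y+1$ and $v_i\le r(y)$. Take $x$ from Lemma 4(a), and put $w=\Lambda v_i+x_2$.

Since $|x_2|<cv_0$, we have $|w/\Lambda-v_i|<\delta$, which gives condition 1. Condition 2 holds with $t=v_i$. For condition 3, take $t=x_1-v_1v_i\Lambda/v_0$. Its left side is then $|V|$. Since $|V|<cv_i$ and $V\in\frac1H\mathbb Z$,
$$|V|\le cv_i-1/H<c(v_i-\delta)<cw/\Lambda.$$

Let $z$ be bad. Take $i$ from Lemma 4(b) and $y=(u_i-1)/2$, and suppose that $w$ satisfies all three conditions. Condition 2 gives $x_2\equiv w\pmod\Lambda$ with $|x_2|\le cu_i$. Since $v_0\mid\Lambda$, conditions 3 and 1 then give an integer $x_1$ with
$$|V|\le c(v_i+\delta)=cv_i+\frac1{2H}.$$
As $V\in\frac1H\mathbb Z$, this implies $|V|\le cv_i$, contradicting Lemma 4(b). ∎

### 3.3. A long system in three variables

Put $\theta=v_1/v_0$. For each active $i$, define the affine function
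$$\varepsilon_i(y)=\frac1{u_i}\Bigl(\frac4N-\frac{\kappa_iy}{u_i}\Bigr).$$

**Proposition 8.** *An integer $z$ is good if and only if*
$$\forall y\in[0,v_0]\cap\mathbb Z\ \ \exists x\in\mathbb Z:\quad\bigwedge_{i\text{ active}}|x-\theta y+\xi|\le\tfrac12-\varepsilon_i(y).\tag{F6}$$

*Proof.* Put $\xi'=\xi+\frac12$. An integer nearest to $\theta y-\xi$ is the best choice of $x$ for all $i$ at once. So $x$ exists if and only if $\|\theta y-\xi'\|\ge\varepsilon_i(y)$ for all active $i$.

For active $i$ the number $u_i$ is odd, so $\|u_i\xi'\|=\|u_i\xi+\frac12\|$. Also $v_0g_i+v_1u_i=v_i$ gives
$$u_i\theta=-g_i+\kappa_i/u_i.\tag{6}$$

If $z$ is good and $y\ge0$, then (2) and (6) give
$$u_i\|\theta y-\xi'\|\ \ge\ \|u_i\theta y-u_i\xi'\|\ \ge\ \frac4N-\frac{\kappa_iy}{u_i}\ =\ u_i\varepsilon_i(y).$$

If $z$ is bad, there are an active $i$ and an integer $h$ with $|u_i\xi'-h|\le1/N$. Since $\gcd(g_i,u_i)=1$, we can choose $0\le y<u_i$ with $-g_iy\equiv h\pmod{u_i}$. By (6),
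$$\theta y-\xi'\equiv\frac{\kappa_iy/u_i+h-u_i\xi'}{u_i}\pmod1.$$
By (4), $\kappa_i<1/(4H-2)<1/N$. Therefore
$$u_i\|\theta y-\xi'\|\le\kappa_i+\frac1N<\frac4N-\kappa_i\le u_i\varepsilon_i(y),$$
and no $x$ exists for this $y$. ∎

### 3.4. The reductions

Take a quantified 3-CNF formula with $m$ nonempty blocks, as in (T4). Assign the first odd primes to its variables, one prime to each. Let $M$ be their product, and let $M_a$ be the product of the primes in block $a$. An integer $z$ encodes the assignment in which a variable is true exactly when its prime divides $z$.

Whether this assignment falsifies a given clause depends only on $z$ modulo the product $\mu$ of at most three of the primes. The value of $\mu$ is polynomially bounded. List all falsifying pairs $(r,\mu)$ for all clauses, and apply Section 2. Then $z$ is good exactly when its assignment satisfies the 3-CNF formula.

Now substitute
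$$z=\sum_{a=1}^m\frac M{M_a}\,z_a.$$
A prime of block $a$ divides $z$ if and only if it divides $z_a$. By the Chinese remainder theorem, $z_a$ realizes every assignment to block $a$, whether it ranges over $\mathbb Z$ or over $[0,M_a-1]$. So the quantified formula is equivalent to
$$Q_1z_1\ \cdots\ \exists z_m:\quad z\text{ is good}.$$

We replace "$z$ is good" by one of the formulas above. Larger blocks are filled with dummy variables.

- Formulas (F1) and (F3) give the hardness of PA in Theorem 1(a), with $k=m+2$.
- Formulas (F2) and (F4) give the hardness of IP in Theorem 1(a).
- Formula (F5) gives the hardness in Theorem 1(c), with $k=m+3$, after negating the sentence.
- Formula (F6) gives the hardness in Theorem 2.

For counting, take $m=1$, and also forbid the residues $2,\dots,\mu-1$ modulo each of the primes $\mu$. The good integers in $[0,M-1]$ then correspond bijectively to the satisfying assignments. This gives all the hardness claims in Theorem 3.

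## 4. The algorithm

**Proposition 9.** *Fix $d,p,q,s$ such that (H) fails. Let $R\subset\mathbb R^d$ and $G\subset\mathbb R^{d+p}$ be rational polytopes, and let $\Phi$ be a Boolean function of $s$ inequalities. Then the set*
$$S=\{z\in R\cap\mathbb Z^d:\ \forall y\in\mathbb Z^p\ \bigl((z,y)\in G\Rightarrow\exists x\in\mathbb Z^q\ \Phi(z,y,x)\bigr)\}$$
*is effective.*

In this section, a formula is *short* if it is computable in polynomial time and has boundedly many variables and inequalities. A *certificate* is a short formula with only existential integer quantifiers. Certificates are closed under boundedly many conjunctions and disjunctions.

We use two routine facts. First, a short formula whose quantifiers range over $\mathbb R$ has a short quantifier-free equivalent, by Fourier–Motzkin elimination. Second, a strict rational inequality can be replaced by a weak one with the same integer solutions.

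A set is *lattice-free* if it contains no integer point, including on its boundary.

### 4.1. Preparations

**Lemma 10.** *Suppose that $\neg\exists x\,\Phi$ is equivalent to a certificate at all integer points $(z,y)\in G$ with $z\in R$. Then $S$ is effective.*

*Proof.* Bound the quantified variables of the certificate by (T1), and put its body in disjunctive normal form. Then $(R\cap\mathbb Z^d)\setminus S$ is a union of boundedly many projections of integer points of polytopes. Apply (T3). ∎

**Lemma 11.** *Given $A\in\mathbb Z^{s\times q}$, let $I$ be the union of the supports of all row vectors $\lambda\ge0$ with $\lambda A=0$.*

*(a) If $I=\varnothing$, then $Ax\le b$ has an integer solution for every $b$.*

*(b) Otherwise, one can compute in polynomial time an integer matrix $A'$ with $\rho\le\min(q,|I|-1)$ independent columns such that, for every $b$, the system $Ax\le b$ has an integer solution if and only if $A'x'\le b_I$ does. The sets $\{x':A'x'\le b_I\}$ are bounded.*

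*(c) If $\rho=|I|-1\ge1$, one can compute a full-dimensional simplex $\Delta$ and linear maps $\tau,\sigma$ such that this set is $\tau(b)+\sigma(b)\Delta$ when $\sigma(b)\ge0$, and is empty when $\sigma(b)<0$.*

*Proof.* The set $I$ is computable by linear programming. Adding suitable vectors gives $\lambda\ge0$ with support exactly $I$ and $\lambda A=0$.

For each $i\notin I$, Farkas' lemma gives $r$ with $Ar\le0$ and $A_ir<0$. Adding and scaling these gives an integer vector $r$ with $Ar\le0$ and $A_ir<0$ for all $i\notin I$. Since $\lambda Ar=0$, we have $A_Ir=0$.

Adding a large multiple of $r$ to any integer solution of $A_Ix\le b_I$ therefore solves the whole system. This proves (a).

For (b), use the Hermite normal form to find a unimodular $W$ with $A_IW=(A'\ \ 0)$, where $A'$ has independent columns. The relation $\lambda_IA'=0$ gives $\rho<|I|$. It also shows that $A'x'\le0$ forces $x'=0$, which gives boundedness.

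For (c), the column space of $A'$ is $\lambda_I^\perp$. Put $\Delta=\{x':A'x'\le\mathbf 1\}$ and $\sigma=\lambda_Ib_I/\lambda_I\mathbf 1$, and solve $A'\tau=b_I-\sigma\mathbf 1$. ∎

In the next two lemmas,
$$K(w)=\{x\in\mathbb R^\rho:Ax\le b(w)\}$$
is given by a short system, $b$ is affine in an integer vector $w$, and $Ax\le0$ implies $x=0$.

**Lemma 12.**

*(a) If $\rho\le1$, then "$K(w)$ is lattice-free" is equivalent to a certificate.*

*(b) Let $\rho=2$, let $e$ be primitive, and let $C$ be a fixed positive integer. There is a certificate $E_{e,C}(w)$ that always implies that $K(w)$ is lattice-free. The converse holds whenever $K(w)=\varnothing$ or $\operatorname{wd}_e(K(w))\le C$.*

*Proof.* (a) For $\rho=0$ the condition is quantifier-free. For $\rho=1$ it says that $K(w)\subset(j,j+1)$ for some integer $j$. Eliminate the real quantifier in this inclusion.

(b) After a unimodular change of coordinates, $e\cdot x=x_2$. The certificate says that for some integer $j$,
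$$K(w)\subset\{j<x_2<j+C+2\},$$
and that the slices at $x_2=j+1,\dots,j+C+1$ are all lattice-free. The slices are handled by (a). For the converse with $K(w)\ne\varnothing$, take $j=\lceil\min_{K(w)}x_2\rceil-1$. ∎

The next lemma is a weak planar form of results in [K2, ES]. We include a direct proof.

**Lemma 13.** *Let $\rho=2$, and let $w$ range over the integer points of a given polytope. One can compute in polynomial time a nonempty set $D$ of primitive vectors with the following property. If $K(w)$ is nonempty and lattice-free, then $\operatorname{wd}_e(K(w))\le2\omega$ for some $e\in D$.*

*Proof.* Let $a_1,a_2,\dots$ be the nonzero rows of $A$. For nonempty $K=K(w)$, put $h_i=\operatorname{wd}_{a_i}(K)$. Then
$$K-K=\{x:|a_i\cdot x|\le h_i\text{ for all }i\}.$$
If $K$ is two-dimensional, this holds because every edge of $K-K$ is parallel to an edge of $K$. If $K$ is a segment, it holds because some $a_i$ is orthogonal to $K$ and some $a_i$ is not. If $K$ is a point, it holds because $A$ has rank 2.

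Round each nonzero $h_i$ up to the next integer power of 2, and let $B$ be the resulting polytope. Then $K-K\subseteq B\subseteq2(K-K)$. Hence, for every $e$,
$$2\operatorname{wd}_e(K)\le\operatorname{wd}_e(B)\le4\operatorname{wd}_e(K).$$
So the width of $K$ along a width direction of $B$ is at most twice the lattice width of $K$.

There are boundedly many $h_i$, and each is a rational of polynomial bit size. Thus there are only polynomially many candidates for $B$, and we can list them. Let $D$ contain a width direction of each candidate, and apply (T2). ∎

We also use the following observation.

**Interval fact.** *The intersection of a finite nonempty family of real intervals equals the intersection of two of its members, possibly equal.*

If one member is empty, take that one. Otherwise take one with the most restrictive left end and one with the most restrictive right end.

### 4.2. Proof of Proposition 9

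Write $w=(z,y)$. Over the integers, the negation of $a\cdot x\le\beta(w)$ is $-a\cdot x\le-\beta(w)-1$. By its truth table, $\Phi$ is therefore a disjunction of at most $2^s$ systems, each with $s$ rows. Their matrices in $x$ differ only in the signs of the rows.

Apply Lemma 11 to each system. If one of them has $I=\varnothing$, then $S=R\cap\mathbb Z^d$ and we are done.

Otherwise each system yields a family of polytopes $K(w)\subset\mathbb R^\rho$ with $\rho\le\min(q,s-1)$. The formula $\neg\exists x\,\Phi$ says that all of these polytopes are lattice-free.

Since (H) fails, at least one of the following holds:
$$q=1;\qquad s\le3;\qquad p=1\text{ and }q=2;\qquad p=1\text{ and }s=4.$$
So the three cases below are exhaustive.

#### Case 1: $q=1$ or $s\le3$

For each family with $\rho\le1$, use Lemma 12(a).

A family with $\rho=2$ has $|I|=3$. By Lemma 11(c), its nonempty members are translated dilates of one triangle $\Delta$. A width direction $e$ of $\Delta$ is a width direction of all of them. By (T2), the certificate $E_{e,\omega}$ is equivalent to lattice-freeness.

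Take the conjunction over all families and apply Lemma 10.

#### Case 2: $p=1$ and every family has $\rho\le2$

Families with $\rho\le1$ are again handled by Lemma 12(a). Consider a family with $\rho=2$, and take $D$ from Lemma 13 for $w\in G$. For real $z$ and $e\in D$, put
$$J_e(z)=\{y\in\mathbb R:\ \exists x,x'\in K(z,y)\ \text{ with }\ e\cdot(x-x')>2\omega\}.$$
This is a projection of a convex set, so it is an interval. By the interval fact, for every $z$ there are $f,f'\in D$ such that
$$J_f(z)\cap J_{f'}(z)\subseteq J_e(z)\qquad\text{for all }e\in D.\tag{7}$$

Suppose that (7) holds and that $(z,y)\in G$ is an integer point. If $K(z,y)$ is nonempty and lattice-free, then $y\notin J_e(z)$ for some $e\in D$. Hence $y\notin J_f(z)$ or $y\notin J_{f'}(z)$. By Lemma 12(b),
$$K(z,y)\text{ is lattice-free}\iff E_{f,2\omega}(z,y)\vee E_{f',2\omega}(z,y).\tag{8}$$

It remains to control how $f,f'$ depend on $z$. For each triple $(f,f',e)\in D^3$, the inclusion in (7) is a short formula over the reals. Eliminating its quantifiers gives a Boolean combination of boundedly many inequalities in $z$.

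Form the arrangement of the corresponding hyperplanes, over all triples and all families. Since $d$ is fixed, this arrangement has polynomially many relatively open faces, and they can be listed in polynomial time.

On a face $F$, each inclusion has constant truth value. By testing one point of $F$, we find for each family a pair $f,f'$ that satisfies (7) throughout $F$. Now (8) and Lemma 10, applied to $R\cap F$, show that $S\cap F$ is effective. The set $S$ is the disjoint union of these sets, so it is effective.

#### Case 3: $p=1$, $s=4$, and some family has $\rho=3$

This family has $|I|=4$. After a unimodular change of $x$ and deletion of unused variables, its system is $Ax\le b(w)$ with $A\in\mathbb Z^{4\times3}$. The left kernel of $A$ is spanned by a strictly positive vector $\lambda$.

Negating some but not all of the rows gives a system with $I=\varnothing$, which we have excluded. So the only other system that can occur in $\Phi$ is $-Ax\le-b(w)-\mathbf 1$. The first system is infeasible when $\lambda b(w)<0$, and the second is infeasible when $\lambda b(w)\ge0$.

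Splitting $G$ into boundedly many pieces expresses $S$ as the intersection of the corresponding sets. By splitting according to the sign of $\lambda b(w)$, we may thus assume that there is only one system.

By Lemma 11(c), its solution set is
$$K(w)=\tau(w)+\sigma(w)\Delta\quad\text{if }\sigma(w)\ge0,$$
and is empty otherwise. Here $\tau$ and $\sigma$ are affine.

Choose unimodular coordinates in which $(0,0,1)$ is a width direction of $\Delta$. Translate and rescale $\Delta$, adjusting $\tau$ and $\sigma$, so that $x_3$ ranges over $[0,1]$ on $\Delta$. Then a nonempty $K(w)$ has lattice width $\sigma(w)$, and on it $x_3$ ranges over $[\tau_3(w),\tau_3(w)+\sigma(w)]$.

Splitting $G$ again, we may assume that one of the following three conditions holds throughout $G$.

**(i) $\sigma>\omega$.** By (T2), every $K(w)$ contains an integer point. So $S=R\cap\mathbb Z^d$.

**(ii) $\frac12\le\sigma\le\omega$.** Let $K^h(w)\subset\mathbb R^2$ be the slice of $K(w)$ at $x_3=h$, and let $\Delta^t$ be the slice of $\Delta$ at $x_3=t$. Then $K^h(w)$ is a translate of $\sigma\Delta^t$, where $t=(h-\tau_3)/\sigma$.

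Apply Lemma 13 to $K^h(w)$, with $w\in G$ and with $h$ in an interval that covers all nonempty slices. For $e$ in the resulting set $D$, put
$$J_e=\{t\in\mathbb R:\ \exists x,x'\in\Delta^t\ \text{ with }\ e\cdot(x-x')>4\omega\}.$$
These are computable intervals. Choose $f,f'\in D$ with $J_f\cap J_{f'}=\bigcap_{e\in D}J_e$.

Suppose that $w\in G$ and $h$ are integral, and that $K^h(w)$ is nonempty and lattice-free. Its width along some $e\in D$ is at most $2\omega$. Since $\sigma\ge\frac12$, this gives $t\notin J_e$. Hence $t\notin J_f$ or $t\notin J_{f'}$. Since $\sigma\le\omega$, the width of $K^h(w)$ along $f$ or $f'$ is at most $4\omega^2$.

Therefore the certificate $E_{f,4\omega^2}\vee E_{f',4\omega^2}$, in the variables $(w,h)$, is equivalent to lattice-freeness of $K^h(w)$.

Finally, $K(w)$ is lattice-free if and only if, for some integer $j$,
$$K(w)\subset\{j<x_3<j+\omega+2\}$$
and the slices $K^{j+1}(w),\dots,K^{j+\omega+1}(w)$ are all lattice-free. This is a certificate, so Lemma 10 applies.

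**(iii) $\sigma<\frac12$.** Let $G_z=\{y\in\mathbb Z:(z,y)\in G\}$. This is a set of consecutive integers. Let $\gamma$ be the coefficient of $y$ in $\tau_3$, and put $g=\lfloor\gamma+\frac12\rfloor$.

Suppose $z\in S$. For each $y\in G_z$, all integer points of $K(z,y)$ have the same third coordinate $h(y)$, and
$$0\le h(y)-\tau_3(z,y)<\tfrac12.$$
If $y,y+1\in G_z$, it follows that $|h(y+1)-h(y)-\gamma|<\frac12$. Hence $h(y+1)-h(y)=g$. So $h(y)=a+gy$ on $G_z$ for some integer $a$.

Consequently, $S$ is the union of the effective set $\{z\in R\cap\mathbb Z^d:G_z=\varnothing\}$ and the projection to $z$ of
$$S'=\bigl\{(z,a)\in\mathbb Z^{d+1}:\ z\in R,\ \ G_z\ne\varnothing,\ \ \forall y\in G_z\ \exists x_1,x_2\in\mathbb Z:\ (x_1,x_2,a+gy)\in K(z,y)\bigr\}.$$

This projection is injective, because any one $y\in G_z$ determines $a$. Also $|a+gy-\tau_3(z,y)|<\frac12$ gives a computable bound on $a$ of polynomial bit size.

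The condition $G_z\ne\varnothing$ is a projection of the integer points of a polytope. The last condition in $S'$ falls under Case 2, with outer variables $(z,a)$ and $q=2$. By (T3), the set $S'$ is effective, and so is $S$. ∎

## 5. Upper bounds

By (T1), restrict the first $k-1$ blocks to boxes of polynomial bit size.

Once the first $k-2$ blocks are fixed, the remaining two-block sentence is decidable in polynomial time. Indeed, after bounding $x_k$ by (T1), the set of those $x_{k-1}$ that admit an $x_k$ is a union of at most $2^s$ projections of integer points of polytopes. For a conjunction of any length it is a single projection. By (T3), we can compare its cardinality with that of the whole range of $x_{k-1}$.

This gives membership in $\mathsf C_{k-2}$ in Theorems 1(a) and 2, and membership in $\#\mathsf P$ in Theorem 3.

Now suppose that (H) fails. Once the first $k-3$ blocks are fixed, apply Proposition 9. Take $R$ to be the bounded range of $x_{k-2}$, and take $G$ to be the product of the bounded ranges of $x_{k-2}$ and $x_{k-1}$. The remaining three-block sentence is true if and only if $|S|>0$, which we can test in polynomial time.

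This gives membership in $\mathsf C_{k-3}$ in Theorem 1(b) and (c). The same application, after bounding $y$ by (T1), gives the algorithm in Theorem 3.

Together with Section 3.4, this proves Theorems 1, 2 and 3. ∎

## 6. Remaining cases

Suppose that $k\ge4$ and (H) fails. Theorem 1 gives the upper bound $\mathsf C_{k-3}$, and shows that it is attained by PA when $s\ge7$. We have not determined the exact level in this situation for PA with $s\le6$, or for IP with finite $s$.

## References

[BW] A. Barvinok and K. Woods, Short rational generating functions for lattice point problems, *J. Amer. Math. Soc.* 16 (2003), 957–979.

[ES] F. Eisenbrand and G. Shmonin, Parametric integer programming in fixed dimension, *Math. Oper. Res.* 33 (2008), 839–850.

[G] E. Grädel, Subclasses of Presburger arithmetic and the polynomial-time hierarchy, *Theoret. Comput. Sci.* 56 (1988), 289–301.

[K1] R. Kannan, Test sets for integer programs, ∀∃ sentences, in *Polyhedral Combinatorics*, AMS, 1990, 39–47.

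[K2] R. Kannan, Lattice translates of a polytope and the Frobenius problem, *Combinatorica* 12 (1992), 161–177.

[L] H. W. Lenstra, Jr., Integer programming with a fixed number of variables, *Math. Oper. Res.* 8 (1983), 538–548.

[NP1] D. Nguyen and I. Pak, Complexity of short Presburger arithmetic, *Proc. STOC 2017*; arXiv:1704.00249.

[NP2] D. Nguyen and I. Pak, Short Presburger arithmetic is hard, *Proc. FOCS 2017*, 37–48; arXiv:1708.08179.

[NP3] D. Nguyen and I. Pak, The computational complexity of integer programming with alternations, *Math. Oper. Res.* 45 (2020), 191–204; arXiv:1702.08662.

[RL] C. R. Reddy and D. W. Loveland, Presburger arithmetic with bounded quantifier alternation, *Proc. STOC 1978*, 320–325.

[SM] L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proc. STOC 1973*, 1–9.

[St] L. J. Stockmeyer, The polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 1–22.

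[V] L. G. Valiant, The complexity of enumeration and reliability problems, *SIAM J. Comput.* 8 (1979), 410–421.

[Wo] K. Woods, *Rational Generating Functions and Lattice Point Sets*, Ph.D. thesis, University of Michigan, 2004.

[Wr] C. Wrathall, Complete sets and the polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 23–33.
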